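\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Main}{Main Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Zh}{\mathbb{Z}[\frac12]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Singularities of spectrum strata]{Singularities of the spectrum strata of rank 2 bundles on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

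\begin{abstract}
The moduli space of stable rank two bundles on $\PP$ with $c_1=0$ and $c_2=n$ is stratified by the spectrum. We prove that these strata, with their natural scheme structure, satisfy Murphy's law: every singularity of finite type over $\Zh$, nilpotents included, occurs on one of them for every sufficiently large $n$. In characteristic zero we also show that the strata are the open and closed pieces of the level sets of a single invariant, the length of the symmetric square of the Rao module. This length behaves like a Milnor number. Under specialization it increases by a multiple of $12$, which we compute.

\noindent{\bf 2020 MSC:} 14D20, 14J60, 14B07

\noindent{\bf Keywords:} Rank 2 bundles, Monads, Spectrum, Murphy's law
\end{abstract}

\maketitle

\section{Introduction}

Let $\cB(n)$ be Maruyama's moduli scheme \cite{Ma} of stable rank 2 vector bundles on $\PP$ with $c_1=0$ and $c_2=n$. Barth and Elencwajg \cite{BE}, and Hartshorne \cite{H2} in any characteristic, attached to $[E]\in\cB(n)$ its \emph{spectrum}. This is the sequence $\chi=(k_1\le\dots\le k_n)$, symmetric about $0$, for which
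\begin{equation}\label{spectrum}
h^1(E(j))=\sum_i h^0(\cO_{\mathbb{P}^1}(k_i+j+1)),\qquad j\le-1 .
\end{equation}
The bundles with spectrum $\chi$ form a locally closed subscheme $\cB(\chi)\subset\cB(n)$, defined by the usual determinantal conditions.

Since the work of Hartshorne and Rao \cite{HR}, the study of $\cB(n)$ has followed three steps. One lists the spectra and the corresponding monads, describes the family given by each monad, and decides which families lie in the closure of others. Almeida, Jardim, A.~Tikhomirov and S.~Tikhomirov \cite{AJTT} completed this for $n=5$. They also showed that the monads
$$
0\to\cO(-a)\oplus\cO(-1)\to\cO^{6}\to\cO(1)\oplus\cO(a)\to0,\qquad a\ge2,\ a\ne3,
$$
give rational components. Other series of components are found in \cite{Ein,TTV}, and \cite{Co,F,FS} contain recent work along the same lines.

Our first result shows that the second step is, in general, as complicated as it can be. Following Vakil \cite{V}, a \emph{singularity type} is a class of pointed schemes for the equivalence relation generated by smooth morphisms.

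\begin{Main}\label{MT1}
Let $X$ be a scheme of finite type over $\Zh$ and let $x\in X$. For every sufficiently large $n$ there are a stratum $\cB(\chi)\subset\cB(n)$ and a point $[E]\in\cB(\chi)$ such that $(\cB(\chi),[E])$ and $(X,x)$ have the same singularity type. Moreover, all bundles in a neighbourhood of $[E]$ in $\cB(\chi)$ have minimal monads with the same terms.
\end{Main}

For example, the bundles with a given minimal monad can form a family with generically non-reduced components of any multiplicity, or with any number of branches through a point. Taking $X=\Spec\mathbb{Z}/p^r$ with $p$ odd, one finds bundles in characteristic $p$ which lift with constant spectrum modulo $p^r$, but not modulo $p^{r+1}$.

Our second result concerns the third step. It needs no stability assumption.

\begin{Main}\label{MT2}
Assume that the ground field has characteristic zero. Let $E$ be a rank 2 bundle on $\PP$ with $c_1(E)=c$, let $M=H^1_*(E)$, and put
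$$\mu(E)=\dim\Sym^2M .$$
\begin{enumerate}
\item[(i)] There is an isomorphism of graded modules $\Sym^2M\cong(\Sym^2M)^*(2c+4)$. If $[E]\in\cB(n)$ has spectrum $(k_i)$, then
$$\mu(E)=\binom{n+1}{2}+3\sum_i k_i^2 .$$
\item[(ii)] Let $\cE$ be a bundle on $\PP\times\Spec\bk[[t]]$ with special fibre $E$ and generic fibre $E_\eta$. Let $w$ be the dimension of the kernel of $t$ on $H^2_*(\cE)$. Then $w$ is even and
$$\mu(E)=\mu(E_\eta)+6w .$$
If $[E]\in\cB(n)$, then $w=0$ if and only if $E$ and $E_\eta$ have the same spectrum.
\item[(iii)] If $(\wedge^2M)_{-c-4}=0$, then $w=0$ for every such $\cE$. If moreover $[E]\in\cB(n)$, then the stratum of $E$ is an open subscheme of $\cB(n)$ near $[E]$.
\end{enumerate}
\end{Main}

By Horrocks' criterion, $\mu(E)=0$ exactly when $E$ splits, that is, when the module $H^0_*(E)$ is not singular at the vertex of the cone over $\PP$. Thus $\mu$ plays the role of a Milnor number, and Main Theorem \ref{MT1} is a statement about $\mu$-constant strata.

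Two stronger statements are not obtained here. First, we do not prove Murphy's law for the scheme $\cB(n)$ itself, since the strata that we construct are not shown to be open. Second, Peskine asked whether a locally free limit of split rank 2 bundles on $\PP$ must split, see \cite{EH}. This fails in positive characteristic \cite{MK}. In characteristic zero we only obtain necessary conditions on a counterexample (Corollary \ref{peskine}).

As in \cite{V}, the singularities come from Mn\"ev's theorem. The closest results that we know are Erman's, on Hilbert function strata in Hilbert schemes of points \cite{Er}, and the theorem of Martin-Deschamps and Perrin \cite{MDP} that the scheme of space curves with constant cohomology is smooth over that of their Rao modules. Proposition \ref{smooth} below is an analogue of the latter, and is a version in families of the description of rank 2 bundles by self-dual monads \cite{BH,R1,D}. We lower the rank by iterating the modification $\cO(-a)\to G\to\cO(a)$ of a symplectic bundle $G$, which is used in \cite{AJTT,TTV} for instantons of rank 4. Exterior powers of monads were used in \cite{KPR} to prove splitting criteria. The parity of $w$ is the invariance of the Atiyah--Rees $\alpha$-invariant \cite{AR}.

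In Section \ref{strata} we compare the strata with schemes of symplectic monads. In Section \ref{lines} we transfer Mn\"ev's theorem to two families of skew lines in $\PP$, and in Section \ref{complexes} we encode such lines in a complex of split bundles. Section \ref{modified} turns this complex into a stable rank 2 bundle and proves Main Theorem \ref{MT1}. Main Theorem \ref{MT2} is proved in Section \ref{milnor}.

\medskip
\noindent{\bf Notation and Conventions.}
\begin{itemize}
\item $\bk$ is an algebraically closed field of characteristic different from 2. In Sections \ref{strata}--\ref{modified} parameter schemes are taken over $\Zh$, and their points are $\bk$-valued points. In Section \ref{milnor} the field $\bk$ has characteristic zero and schemes are taken over $\bk$.
\item $S=\bk[x_0,\dots,x_3]$, $\mathfrak{m}$ is its irrelevant ideal, and $\cO=\cO_{\PP}$.
\item $H^i_*(F)=\bigoplus_jH^i(F(j))$. Symmetric and exterior powers of modules are taken over $S$, and $N^*$ is the graded $\bk$-dual of $N$.
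\item A \emph{split} bundle is a direct sum of line bundles $\cO(a)$.
\item A \emph{monad} is a complex $A\to B\to C$ of split bundles, placed in degrees $-1,0,1$, whose first map is a subbundle morphism and whose second map is surjective. Every bundle on $\PP$ is the cohomology of a monad \cite{Ho,BH}. A monad is \emph{minimal} if its matrices have no nonzero constant entries.
\item A rank 2 bundle $E$ with $c_1(E)=0$ is stable if and only if $H^0(E)=0$.
\end{itemize}

\section{Spectrum strata and symplectic monads}\label{strata}

Let $R$ be a noetherian local ring and $\cE$ a rank 2 bundle on $\PP_R$ with closed fibre $E$. For each $j$, the cohomology of $\cE(j)$ and of all its base changes is computed by a complex of finite free $R$-modules
$$
P_j^0\xrightarrow{d_j^0}P_j^1\xrightarrow{d_j^1}P_j^2\xrightarrow{d_j^2}P_j^3
$$
whose differentials vanish modulo the maximal ideal. This complex is unique up to isomorphism, and $P^i_j$ has rank $h^i(E(j))$.

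A family $\cE$ of bundles of $\cB(n)$ over a scheme $T$, with projection $p:\PP_T\to T$, has \emph{constant spectrum} $\chi$ if for all $j\le-1$ the sheaf $R^1p_*\cE(j)$ is locally free of the rank given by \eqref{spectrum} and commutes with base change. Since $P^0_j=0$ for $j\le-1$, this condition is expressed near a point of spectrum $\chi$ by the equations $d^1_j=0$, $j\le-1$. Universal families exist \'etale locally on $\cB(n)$, so these equations define a locally closed subscheme $\cB(\chi)\subset\cB(n)$.

\begin{Lem}\label{basechange}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $d^1_j=0$ for all $j\in\mathbb{Z}$;
\item[(b)] $H^1_*(\cE)$ commutes with every base change;
\item[(c)] $H^1_*(\cE)\to H^1_*(E)$ is surjective.
\end{enumerate}
If $[E]\in\cB(n)$, they hold if and only if $\cE$ has constant spectrum.
\end{Lem}

\begin{proof}
If (a) holds, then $H^1(\cE(j))=\coker d^0_j$, which gives (b). Clearly (b) implies (c). If (c) holds, then $\ker d^1_j$ generates $P^1_j$ by Nakayama's lemma, which gives (a).

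If $c_1=0$, then $\cE\cong\cE^\vee$, and Serre duality identifies $d^1_j$ with the transpose of $d^1_{-j-4}$. So it suffices to check (a) for $j\le-1$.
\end{proof}

Let $A$ be a split bundle, and let $B=B_0\oplus B_0^\vee$ with $B_0$ split, equipped with the standard symplectic form $\omega:B\to B^\vee$. Consider the closed subscheme
$$
\cM(A,B)=\{\alpha\in\Hom(A,B)\mid\alpha^\vee\omega\alpha=0\}
$$
of the affine space $\Hom(A,B)$. If $\alpha\in\cM(A,B)$ is a subbundle morphism, then
$$
A\xrightarrow{\ \alpha\ }B\xrightarrow{\alpha^\vee\omega}A^\vee
$$
is a monad, and its cohomology $G_\alpha$ is a symplectic bundle. Let $\cM^s(A,B)$ be the open subscheme where $\alpha$ is a subbundle morphism and $G_\alpha$ is stable of rank 2.

\begin{Prop}\label{smooth}
Assume that $\cM^s(A,B)$ is nonempty. Then the modular morphism $\alpha\mapsto[G_\alpha]$ factors through one stratum $\cB(\chi)$, and $\cM^s(A,B)\to\cB(\chi)$ is smooth.
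\end{Prop}

\begin{proof}
Over any base ring, $H^1_*(G_\alpha)$ is the cokernel of $H^0_*(B)\to H^0_*(A^\vee)$, so it commutes with base change. At a point of $\cM^s(A,B)$ and for $j\le-1$ we have
$$h^1(G_\alpha(j))=h^0(A^\vee(j))-h^0(B(j))+h^0(A(j)).$$
The first claim now follows from Lemma \ref{basechange}.

For smoothness we use the infinitesimal criterion. Let $R'\to R$ be a surjection of Artin local rings with residue field $\bk$ and square zero kernel. Let $\alpha$ be an $R$-point of $\cM^s(A,B)$ with cohomology $\cE$, and let $\cE'$ be a lifting of $\cE$ to $R'$ with constant spectrum. We have to lift $\alpha$ to an $R'$-point with cohomology $\cE'$. The determinant of $\cE'$ is trivial, so the symplectic form of $\cE$ lifts to $\cE'$. By Lemma \ref{basechange}, the map $H^1_*(\cE')\to H^1_*(\cE)$ is surjective.

We first lift the monad, ignoring its self-duality. Put $\beta=\alpha^\vee\omega$ and $K=\ker\beta$. The class of
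$$0\to A_R\to K\to\cE\to0$$
lies in $H^1(\cE^\vee\otimes A)\cong H^1(\cE\otimes A)$. Hence it lifts, and gives an extension $0\to A_{R'}\to K'\to\cE'\to0$. Split bundles have no intermediate cohomology, so $H^1_*(K')=H^1_*(\cE')$ and $H^1_*(K)=H^1_*(\cE)$. Therefore
$$0\to K\to B_R\to A^\vee_R\to0$$
lifts to an extension $0\to K'\to B'\to A^\vee_{R'}\to0$. Since $B$ is split, the identification $B'\otimes R=B_R$ lifts to an isomorphism $B'\cong B_{R'}$. We obtain a monad $(\alpha',\beta')$ over $R'$ which lifts $(\alpha,\beta)$ and has cohomology $\cE'$.

Next we restore the self-duality. The complex $\mathcal{H}om$ of two monads consists of split bundles in degrees $-2,\dots,2$. Its hypercohomology spectral sequence shows that morphisms between the cohomology bundles correspond bijectively to homotopy classes of morphisms of monads. A morphism from $(\alpha',\beta')$ to its dual is a triple $(f,q,g)$ with
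\begin{equation}\label{triple}
q\alpha'=\beta'^\vee f,\qquad\alpha'^\vee q=g\beta' .
\end{equation}
Over $R$ we have the morphism $(-1,\omega,1)$, which induces the symplectic form of $\cE$. Choose a triple inducing the lifted form on $\cE'$. Its reduction is homotopic to $(-1,\omega,1)$. After lifting the homotopy and correcting the triple by it, we may assume that the reduction equals $(-1,\omega,1)$.

The triple $(-g^\vee,-q^\vee,-f^\vee)$ also satisfies \eqref{triple} and has the same reduction. Taking the average of the two, we may assume that $q$ is skew-symmetric. As $g$ is invertible, we have $\alpha'^\vee q\alpha'=0$, and the monad $(\alpha',\alpha'^\vee q)$ has cohomology $\cE'$. Write $q=\omega+\varepsilon$ and put $h=1+\frac12\omega^{-1}\varepsilon$. Then $q=h^\vee\omega h$, so $h\alpha'$ is the required $R'$-point.
\end{proof}

\section{Configurations of skew lines}\label{lines}

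For $\Gamma\subset\{1,\dots,p\}\times\{1,\dots,q\}$, let $I_\Gamma\subset(\mathbb{P}^2)^p\times(\check{\mathbb{P}}^2)^q$ be the scheme of points $y_i$ and lines $\lambda_j$ defined by the equations $\lambda_j(y_i)=0$, $(i,j)\in\Gamma$. We use Mn\"ev's theorem in its scheme-theoretic form, see \cite[Section 3]{V} and \cite{LV}.

\begin{Thm}\label{mnev}
Every singularity type of finite type over $\mathbb{Z}$ occurs on some $I_\Gamma$, at a point where the $y_i$ are distinct, the $\lambda_j$ are distinct, and $y_i\notin\lambda_j$ for $(i,j)\notin\Gamma$.
\end{Thm}

In these references four of the points are fixed to be a projective frame. Letting them move multiplies the scheme by $PGL_3$, which does not change singularity types.

Let $\mathbb{G}$ be the Grassmannian of lines in $\PP$. We view it as the Klein quadric $\langle v,v\rangle=0$ in $\mathbb{P}^5$, so that two lines $L,L'$ meet if and only if $\langle L,L'\rangle=0$. A \emph{skew configuration} $\xi$ is a collection of distinct lines $L_1,\dots,L_p,L'_1,\dots,L'_q$ such that the $L_i$ are pairwise disjoint and the $L'_j$ are pairwise disjoint. Its \emph{incidence scheme} $J_\xi\subset\mathbb{G}^{p+q}$ is defined by the equations $\langle L_i,L'_j\rangle=0$ for all pairs which meet in $\xi$.

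\begin{Prop}\label{skew}
Every singularity type of finite type over $\Zh$ is the type of $(J_\xi,\xi)$ for some skew configuration $\xi$.
\end{Prop}

\begin{proof}
Let $Z\subset\mathbb{G}^4$ be the scheme of quadruples $(N_1,N_2,N'_1,N'_2)$ such that
$$
\langle N_1,N'_1\rangle=\langle N_1,N'_2\rangle=\langle N_2,N'_1\rangle=0
$$
and the other three pairings are nonzero. The four lines are then distinct and form a chain $N'_2,N_1,N'_1,N_2$. The lines which meet a given line and differ from it form a smooth family. Hence $Z$ is smooth over $\Zh$, with nonempty fibres.

Over $Z$ consider the rank 4 bundles
$$U=(N'_1\oplus N'_2)^\perp,\qquad U'=(N_1\oplus N_2)^\perp .$$
The form is nondegenerate on each of them, and $N_1\subset U$, $N'_1\subset U'$. In each fibre, the left kernel of the pairing between $U$ and $U'$ is $U\cap(N_1\oplus N_2)$. This equals $N_1$, because $\langle N_2,N'_2\rangle\ne0$. Likewise the right kernel is $N'_1$. Thus $U/N_1$ and $U'/N'_1$ are dual bundles of rank 3.

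Let $Q$ be the $Z$-scheme of lines which meet $N'_1$ and $N'_2$ but not $N_1$. If $v\in U$ and $\langle v,N_1\rangle\ne0$, there is exactly one isotropic vector in $v+N_1$, and it depends algebraically on $v$. So projection from $N_1$ is an open immersion of $Q$ into the bundle of planes $\mathbb{P}(U/N_1)$, with nonempty fibres. In the same way the scheme $Q'$ of lines which meet $N_1$ and $N_2$ but not $N'_1$ is open in the dual bundle $\mathbb{P}(U'/N'_1)$. The equation $\langle L,L'\rangle=0$ on $Q\times_ZQ'$ becomes the equation of incidence between a point and a line of the plane.

Take a configuration $(y_i,\lambda_j)$ as in Theorem \ref{mnev}. Place it in one fibre of $\mathbb{P}(U/N_1)$ and move it by a general element of $PGL_3(\bk)$. It then corresponds to lines $L_i\in Q$ and $L'_j\in Q'$. Being disjoint is a nonempty open condition on a pair of lines of $Q$, and so is being disjoint from $N_2$ on one line of $Q$. Since $PGL_3$ is transitive on pairs of distinct points, the lines $N_1,N_2,L_1,\dots,L_p$ are pairwise disjoint. The same holds for $N'_1,N'_2,L'_1,\dots,L'_q$. No line belongs to both lists, since each $L_i$ meets two lines of the second list and each $L'_j$ meets two lines of the first.

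These two lists form a skew configuration $\xi$. By construction, a neighbourhood of $\xi$ in $J_\xi$ is an open subscheme of a locally trivial $I_\Gamma$-bundle over $Z$. It therefore has the required singularity type.
\end{proof}

\section{Complexes attached to skew configurations}\label{complexes}

The aim of this section is to express each incidence between two lines as one entry of a matrix equation $\psi\varphi=0$. Put
\begin{align*}
F^{-1}&=\cO(-2)^p\oplus\cO(-4)^q,\\
F^0&=\cO(-1)^{2p}\oplus\cO(-3)^{2q},\\
F^1&=\cO^p\oplus\cO(-2)^q,
\end{align*}
and let $\cV$ be the scheme of complexes $F^{-1}\xrightarrow{\varphi}F^0\xrightarrow{\psi}F^1$, defined by $\psi\varphi=0$.

\begin{Prop}\label{V}
For every skew configuration $\xi$ of $p+q$ lines, the scheme $\cV$ has a point with the singularity type of $(J_\xi,\xi)$.
\end{Prop}

We first treat one family of lines. Let $\cK_p$ be the scheme of complexes $\cO(-2)^p\to\cO(-1)^{2p}\to\cO^p$. The group $H_p=GL_p\times GL_{2p}\times GL_p$ acts on it. Let $T_p$ be the scheme of $p$-tuples $\tau=(\ell_i,m_i)$ of pairs of linear forms which define pairwise disjoint lines. Let $K(\tau)\in\cK_p$ be the direct sum of the Koszul complexes of these pairs.

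\begin{Lem}\label{koszul}
The morphism $H_p\times T_p\to\cK_p$, $(h,\tau)\mapsto h\cdot K(\tau)$, is smooth.
\end{Lem}

\begin{proof}
By equivariance we may work at $(1,\tau)$. Put $I_i=(\ell_i,m_i)\subset S$. The tangent space of $\cK_p\otimes\bk$ at $K(\tau)$ consists of the $1$-cocycles of internal degree zero in the endomorphism complex of $K(\tau)$. The group $H_p$ supplies the coboundaries, and the quotient is
$$\bigoplus_{i,i'}\Ext^1_S(S/I_i,S/I_{i'})_0 .$$
For $i\ne i'$ the sequence $\ell_i,m_i$ is regular on $S/I_{i'}$, so the summand is zero. For $i=i'$ the summand is $(S/I_i)_1^{\oplus2}$, and it is supplied by varying $\ell_i$ and $m_i$. Hence our morphism is surjective on relative tangent spaces.

Embed $\cK_p$, near $K(\tau)$, into a smooth $\Zh$-scheme $\cK'$ with the same relative tangent space. The morphism $H_p\times T_p\to\cK'$ is then smooth at $(1,\tau)$, and in particular flat. Since it factors through $\cK_p$, we have $\cK_p=\cK'$ near $K(\tau)$.
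\end{proof}

\begin{proof}[Proof of Proposition \ref{V}]
There are no nonzero maps $\cO(-2)\to\cO(-3)$ or $\cO(-1)\to\cO(-2)$. Hence $\varphi$ and $\psi$ are block triangular, and their diagonal blocks define a morphism $\cV\to\cK_p\times\cK_q$. We pull $\cV$ back along the smooth morphisms of Lemma \ref{koszul}. After conjugating by $H_p\times H_q$, the result is $H_p\times H_q\times Y$, where $Y$ is the scheme of complexes with diagonal blocks $K(\tau)$ and $K(\tau')(-2)$, for $(\tau,\tau')\in T_p\times T_q$.

The off-diagonal blocks consist of four cubic forms $u_1,\dots,u_4$ for each pair $(i,j)$. With a suitable choice of signs, $Y$ is defined by one equation between quartics for each pair:
\begin{equation}\label{pair}
u_1\ell_i+u_2m_i+u_3\ell'_j+u_4m'_j=0 .
\end{equation}
Different pairs involve different unknowns $u$.

Choose $(\tau,\tau')$ defining $\xi$, and let $R$ be the local ring of $T_p\times T_q$ at this point. The left side of \eqref{pair} is a map of free $R$-modules
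$$\rho_{ij}:R[x_0,\dots,x_3]_3^{\oplus4}\longrightarrow R[x_0,\dots,x_3]_4 .$$

If $L_i$ and $L'_j$ are disjoint, the four linear forms are independent and $\rho_{ij}$ is surjective. The solutions of \eqref{pair} then form a vector bundle near $(\tau,\tau')$.

Suppose that $L_i$ and $L'_j$ meet. They are distinct, so the four forms have rank 3 at the closed point. Let $\delta_{ij}\in R$ be their determinant, which equals $\langle L_i,L'_j\rangle$ up to a unit. In suitable coordinates over $R$, the four forms generate the ideal $(\delta_{ij}x_0,x_1,x_2,x_3)$. Thus $\coker\rho_{ij}\cong R/(\delta_{ij})$. It follows that, in suitable bases, $\rho_{ij}$ is the direct sum of an identity matrix and the row $(\delta_{ij},0,\dots,0)$. Equation \eqref{pair} therefore says that some of the new coordinates of $u$ vanish and that
$$\delta_{ij}\,c_{ij}=0,$$
where $c_{ij}$ is one more coordinate. The remaining coordinates are free.

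Take a point of $Y$ over $(\tau,\tau')$ at which all the $c_{ij}$ are nonzero. Near this point the last equations become $\delta_{ij}=0$. So there $Y$ is smooth over the preimage of $J_\xi$ in $T_p\times T_q$, which is smooth over $J_\xi$.
\end{proof}

\section{Modified symplectic monads}\label{modified}

We now pass from $\cV$ to stable rank 2 bundles. Each step adds only free variables and linear equations of maximal rank, so it preserves the singularity type.

\begin{Lem}\label{double}
Let $(\varphi,\psi)$ be a point of $\cV$. There are $A$, $B$ and a subbundle morphism $\alpha\in\cM(A,B)$ such that $G_\alpha$ has rank at least $4$, and $(\cM(A,B),\alpha)$ has the singularity type of $(\cV,(\varphi,\psi))$. Moreover, $A$ and $B$ have no common direct summand.
\end{Lem}

\begin{proof}
For $s\gg0$ choose a subbundle morphism $F^{-1}\to\cO(5)^s$ and an epimorphism $\cO(-5)^s\to F^1$. Put $D=F^0\oplus\cO(5)^s\oplus\cO(-5)^s$. Together with $\varphi$ and $\psi$, these maps give a monad
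$$F^{-1}\xrightarrow{\ \alpha_0\ }D\xrightarrow{\ \beta_0\ }F^1$$
whose cohomology has rank $2s$. We have $\Hom(F^{-1},\cO(-5))=\Hom(\cO(5),F^1)=0$. Hence the scheme $\cV'$ of all complexes with these terms is the product of $\cV$ and an affine space.

For $m\gg0$ put
$$A=F^{-1}(m)\oplus(F^1)^\vee(-m),\qquad B=D(m)\oplus D^\vee(-m).$$
There are no nonzero maps $F^{-1}(m)\to D^\vee(-m)$. So every map $A\to B$ has the form
$$
\begin{pmatrix}\alpha_1&\gamma\\0&\beta_1^\vee\end{pmatrix},\qquad
\alpha_1:F^{-1}\to D,\quad\beta_1:D\to F^1,\quad\gamma\in H^0(D\otimes F^1(2m)).
$$
Such a map lies in $\cM(A,B)$ if and only if $\beta_1\alpha_1=0$ and the tensor $\beta_1\gamma\in H^0(F^1\otimes F^1(2m))$ is symmetric.

As $\beta_0$ is an epimorphism, $\gamma\mapsto\beta_0\gamma$ is surjective for $m\gg0$. Thus, for $\beta_1$ near $\beta_0$, the symmetry of $\beta_1\gamma$ is a linear system of maximal rank in $\gamma$. So $\cM(A,B)$ is a vector bundle over a neighbourhood of $(\alpha_0,\beta_0)$ in $\cV'$.

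We take $\alpha=\alpha_0\oplus\beta_0^\vee$. Then $G_\alpha$ has rank $4s$. The degrees of the summands of $A$ have the parity of $m$, and those of $B$ have the other parity.
\end{proof}

\begin{Lem}\label{reduce}
Let $\alpha\in\cM(A,B)$ be a subbundle morphism such that $G=G_\alpha$ has rank at least $4$. Let $a>0$ be such that $G(a)$ is globally generated and $H^1(G(a))=0$, and put $A'=A\oplus\cO(-a)$. Let $\sigma\in H^0(G(a))$ be general. Then there is a subbundle morphism $\alpha'\in\cM(A',B)$ such that:
\begin{enumerate}
\item[(i)] $(\cM(A',B),\alpha')$ and $(\cM(A,B),\alpha)$ have the same singularity type;
\item[(ii)] $G'=G_{\alpha'}$ has rank $\operatorname{rk}G-2$, and $c_2(G')=c_2(G)+a^2$;
\item[(iii)] $H^0(G')$ is the kernel of $\omega(\sigma,\cdot):H^0(G)\to H^0(\cO(a))$.
\end{enumerate}
For fixed $\alpha$ and $a\gg0$, one has $H^0(G')=0$.
\end{Lem}

\begin{proof}
A point of $\cM(A',B)$ consists of $\alpha_1\in\cM(A,B)$ and an element $\tilde\sigma$ of the kernel of
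$$\alpha_1^\vee\omega:H^0(B(a))\longrightarrow H^0(A^\vee(a)),$$
because the remaining equation $\omega(\tilde\sigma,\tilde\sigma)=0$ holds identically. At $\alpha_1=\alpha$ the cokernel of this map is $H^1(G(a))=0$. So $\cM(A',B)$ is a vector bundle over a neighbourhood of $\alpha$ in $\cM(A,B)$.

The fibre over $\alpha$ surjects onto $H^0(G(a))$. Lift $\sigma$ to an element $\tilde\sigma$ of this fibre and put $\alpha'=(\alpha,\tilde\sigma)$. Then (i) holds. Since $G(a)$ is globally generated of rank greater than 3, the section $\sigma$ has no zeros. Hence $\alpha'$ is a subbundle morphism, and $G'$ is the cohomology of
$$0\to\cO(-a)\xrightarrow{\ \sigma\ }G\xrightarrow{\omega(\sigma,\cdot)}\cO(a)\to0 .$$
This gives (ii) and (iii).

For the last claim, fix $a_0$ such that $G(a_0)$ is globally generated, and let $0\ne v\in H^0(G)$. There is $\sigma_0\in H^0(G(a_0))$ with $\omega(\sigma_0,v)\ne0$. The image of $\sigma\mapsto\omega(\sigma,v)$ contains $S_{a-a_0}\cdot\omega(\sigma_0,v)$. So the condition $\omega(\sigma,v)=0$ on $\sigma$ has codimension at least $\dim S_{a-a_0}$. For $a\gg0$ this exceeds $\dim\mathbb{P}(H^0(G))$, and a general $\sigma$ satisfies the condition for no $v$.
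\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT1}]
By Propositions \ref{skew} and \ref{V} and Lemma \ref{double}, the type of $(X,x)$ occurs on some $\cM(A,B)$, at a subbundle morphism whose cohomology has even rank at least 4. Apply Lemma \ref{reduce} repeatedly, each time with a larger $a\gg0$, until the rank is 2. We obtain new $A$, $B$ and a point $\alpha\in\cM^s(A,B)$ of the same type. Put $E=G_\alpha$ and $n_0=c_2(E)$.

By Proposition \ref{smooth}, the stratum of $E$ has the type of $(X,x)$ at $[E]$, and the image of $\cM^s(A,B)$ is an open neighbourhood of $[E]$ in this stratum. The bundles $A$ and $B$ have no common summand, so all monads of $\cM^s(A,B)$ are minimal. This proves the theorem for $n=n_0$.

To obtain the other values of $n$, take $a\gg0$ and put $B'=B\oplus\cO(a-1)\oplus\cO(1-a)$. Since $\Hom(A,\cO(1-a))=0$, we have
$$\cM(A,B')=\cM(A,B)\times\Hom(A,\cO(a-1)).$$
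The point $(\alpha,0)$ has cohomology $G=E\oplus\cO(a-1)\oplus\cO(1-a)$. Lemma \ref{reduce} applies to it with this same $a$, and gives a rank 2 bundle $E'$ with
$$c_2(E')=n_0-(a-1)^2+a^2=n_0+2a-1 .$$
Here $H^0(G)=S_{a-1}$, and the map in Lemma \ref{reduce}(iii) is multiplication by a nonzero linear form. So $E'$ is stable. As before, its stratum has the type of $(X,x)$ at $[E']$, and the monads are minimal.

This proves the theorem for all large $n$ with $n-n_0$ odd. Repeating the last construction with one such $E'$ in place of $E$ gives all large $n$ with $n-n_0$ even.
\end{proof}

\section{The symmetric square of the Rao module}\label{milnor}

From now on $\bk$ has characteristic zero. Let $E$ be any rank 2 bundle on $\PP$, and put $c=c_1(E)$ and $M=H^1_*(E)$. Let $\cC$ be the complex of graded free $S$-modules given by a monad for $E$. Its cohomology is $H^0_*(E)$ in degree 0 and $M$ in degree 1.

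Let $\wedge^2\cC$ be the antisymmetric summand of $\cC\otimes\cC$, taken with the usual sign rule. It lies in degrees $-2,\dots,2$ and ends with $\cC^0\otimes\cC^1\to\Sym^2\cC^1$. Hence $H^2(\wedge^2\cC)=\Sym^2M$.

\begin{Prop}\label{sym}
The complexes $\cC$ and $\cC^\vee(c)$ are homotopy equivalent. There is a decomposition $\wedge^2\cC=S(c)\oplus\cD$, where $\cD[2]$ is a free resolution of $\Sym^2M$.
\end{Prop}

\begin{proof}
Put $W=\Spec S\smallsetminus\{\mathfrak{m}\}$. Let $Q$ be a bounded complex of finite graded free modules in degrees $\ge-2$. Then $R\Gamma_{\mathfrak{m}}(Q)=H^4_{\mathfrak{m}}(S)\otimes Q[-4]$ lies in degrees $\ge2$. Therefore
\begin{equation}\label{hartogs}
H^0(Q)\cong\mathbb{H}^0(W,Q).
\end{equation}
We apply this to the $\Hom$ complexes between $\cC$ and $\cC^\vee(c)$. The isomorphism $E\cong E^\vee(c)$ and its inverse lift to morphisms of complexes, and their composites are homotopic to the identity. This is the first claim.

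On $W$ the complex $\wedge^2\cC$ is quasi-isomorphic to $S(c)$. By \eqref{hartogs}, applied to $\wedge^2\cC$ and to its dual, there are morphisms of complexes $S(c)\to\wedge^2\cC\to S(c)$ whose composite is the identity on $W$, and hence everywhere. So $\wedge^2\cC=S(c)\oplus\cD$, where $\cD$ is a complex of graded free modules which is exact on $W$. Then $\cD$ is quasi-isomorphic to $R\Gamma_{\mathfrak{m}}(\cD)$, so it has no cohomology in degrees less than 2.
\end{proof}

Consider the Laurent polynomial
\begin{equation}\label{K}
K_E(q)=(1-q)^4\sum_j\bigl(h^0(E(j))-h^1(E(j))\bigr)q^j .
\end{equation}
It is the alternating sum of the terms of $\cC$, with $S(a)$ counted as $q^{-a}$. By Proposition \ref{sym}, $K_E(q)=q^{-c}K_E(q^{-1})$. So we can write
$$
e^{cz/2}K_E(e^z)=2+p_2\frac{z^2}{2}+p_4\frac{z^4}{24}+O(z^6).
$$
Comparison with the Chern character of $E$ gives $p_2=\frac12c^2-2c_2(E)$.

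\begin{Lem}\label{length}
One has $\mu(E)=\frac18p_2^2-\frac14p_4$.
\end{Lem}

\begin{proof}
By Proposition \ref{sym},
$$
(1-q)^4\sum_j\dim(\Sym^2M)_j\,q^j=\tfrac12\bigl(K_E(q)^2-K_E(q^2)\bigr)-q^{-c}.
$$
Multiply by $q^c$, put $q=e^z$, and compare the coefficients of $z^4$.
\end{proof}

The next lemma explains the role of $\wedge^2M$.

\begin{Lem}\label{bockstein}
Let $R'\to R$ be a surjection of Artin local $\bk$-algebras with residue field $\bk$, whose kernel has length one. Let $\cE'$ be a deformation of $E$ over $R'$, and put $\cE=\cE'\otimes R$. If $H^1_*(\cE)\to M$ is surjective and $H^1_*(\cE')\to M$ is not, then $(\wedge^2M)_{-c-4}\ne0$.
\end{Lem}

\begin{proof}
Let $\delta:H^1_*(\cE)\to H^2_*(E)$ be the connecting map of $0\to E\to\cE'\to\cE\to0$. For homogeneous $u,v\in M$ whose degrees add up to $-c-4$, choose homogeneous liftings $\tilde u,\tilde v\in H^1_*(\cE)$ and put
$$b(u,v)=\delta\tilde u\wedge v\in H^3(\cO(-4))=\bk .$$
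The product $\tilde u\wedge\tilde v$ lies in $H^2(\cO_{\PP_R}(-4))=0$. The Leibniz rule for connecting maps gives
$$0=\delta\tilde u\wedge v-u\wedge\delta\tilde v=\delta\tilde u\wedge v+\delta\tilde v\wedge u .$$
Hence $b$ does not depend on the liftings and is skew-symmetric. Since $\delta$ is $S$-linear, $b(fu,v)=b(u,fv)$ for $f\in S$. So $b$ is a linear form on $(\wedge^2M)_{-c-4}$. By hypothesis some $\delta\tilde u$ is nonzero, and then $b\ne0$ by Serre duality.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT2}]
(i) By Proposition \ref{sym}, the complex $\wedge^2\cC$ is homotopy equivalent to $(\wedge^2\cC)^\vee(2c)$. Taking $H^2$ and using local duality, we get
$$\Sym^2M\cong\Ext^4_S(\Sym^2M,S)(2c)\cong(\Sym^2M)^*(2c+4).$$

Now let $[E]\in\cB(n)$. We claim that
\begin{equation}\label{Kspectrum}
K_E(q)=2-(q-2+q^{-1})\sum_iq^{k_i}.
\end{equation}
By \eqref{spectrum} and stability, the two sides have the same terms of negative degree. Both are invariant under $q\mapsto q^{-1}$ and take the value 2 at $q=1$, so they are equal. It follows that $p_2=-2n$ and $p_4=-2n-12\sum k_i^2$. Lemma \ref{length} gives the stated formula.

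(ii) Let $v_j$ and $w_j$ be the dimensions of the kernels of $t$ on $H^1(\cE(j))$ and on $H^2(\cE(j))$. The long exact sequence of multiplication by $t$ gives
$$
h^0(E(j))=h^0(E_\eta(j))+v_j,\qquad h^1(E(j))=h^1(E_\eta(j))+v_j+w_j .
$$
In particular $w=\sum w_j\le\dim M$ is finite. By \eqref{K},
\begin{equation}\label{jump}
K_E(q)=K_{E_\eta}(q)-(1-q)^4\sum_jw_jq^j .
\end{equation}
So $p_2(E)=p_2(E_\eta)$ and $p_4(E)=p_4(E_\eta)-24w$. Lemma \ref{length} gives $\mu(E)=\mu(E_\eta)+6w$.

The symmetry of $K_E$ and $K_{E_\eta}$, together with \eqref{jump}, shows that $w_j=w_{-c-4-j}$. If $c$ is odd, it follows that $w$ is even. If $c$ is even, then $w\equiv w_{j_0}\pmod2$, where $j_0=-\frac c2-2$. The parity of $h^0(E(j_0))+h^1(E(j_0))$ is the $\alpha$-invariant, which is constant in connected families \cite{AR}, \cite[Section 2]{H1}. Hence $2v_{j_0}+w_{j_0}$ is even, and so is $w$.

If $[E]\in\cB(n)$, then $E_\eta$ is also stable. By \eqref{Kspectrum} and \eqref{jump}, the two spectra agree exactly when $w=0$.

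(iii) Assume that $(\wedge^2M)_{-c-4}=0$. By Lemma \ref{bockstein} and induction on the length, the conditions of Lemma \ref{basechange} hold for every deformation of $E$ over an Artin local $\bk$-algebra. If $[E]\in\cB(n)$, this means that the stratum of $E$ and $\cB(n)$ have the same completed local ring at $[E]$. So they coincide near $[E]$.

For $\cE$ as in (ii), the maps $d^1_j$ vanish modulo every power of $t$, so they vanish. Thus $H^1_*(\cE)\to M$ is surjective. Its cokernel is the kernel of $t$ on $H^2_*(\cE)$, and therefore $w=0$.
\end{proof}

\begin{Cor}\label{peskine}
Let $E$ be a non-split rank 2 bundle on $\PP$ which is a specialization of split bundles. Then $(\wedge^2M)_{-c-4}\ne0$, and $\dim\Sym^2M$ is a positive multiple of $12$ which does not exceed $6\dim M$.
\end{Cor}

\begin{proof}
We have $\mu(E_\eta)=0$ and $\mu(E)>0$. So $\mu(E)=6w$, where $w$ is even and $0<w\le\dim M$. The first claim follows from Main Theorem \ref{MT2}(iii).
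\end{proof}

The following table lists the values of $\mu$ on $\cB(5)$. The spectra and the components are taken from \cite{HR,AJTT}.

\begin{table}[h]
\centering
\caption{The invariant $\mu$ on $\cB(5)$}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Component}&\textbf{Spectrum}&$\mu$\\\hline
Instanton&$(0,0,0,0,0)$&15\\\hline
Instanton&$(-1,-1,0,1,1)$&27\\\hline
Modified instanton&$(-1,0,0,0,1)$&21\\\hline
Ein&$(-2,-1,0,1,2)$&45\\\hline
\end{tabular}
\end{table}

\noindent\textbf{Remark.} Rao \cite{R2} proved that the second stratum lies in the closure of the first. There $\mu$ jumps by exactly 12, so the divisibility in Main Theorem \ref{MT2}(ii) is optimal. The only other pair of values which are congruent modulo 12 is $(21,45)$. No specialization occurs between these two strata, by Main Theorem \ref{MT2}(iii), because the Rao module of an Ein bundle is cyclic.

\end{document}
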